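\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{The Optimal Sample Cost of Passing from Coarse to\\ Fine-Grained Learning with Distribution Shift}
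\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A TDS learner may reject a test set only as a whole, while a PQ learner abstains point by point. Klivans, Patel, Stavropoulos and Vasilyan \cite{KPSV26} showed that, in the distribution-free setting, the first kind of learner can be efficiently converted into the second. Their reduction turns $m$ samples into a large polynomial in $m$. We determine the true cost. From any TDS learner with error $\eps$ and $m$ samples, we construct in polynomial time a deterministic selective classifier with error $O(\eps)$ and rejection rate $\eta$, using $O(m^{3/2}/\eta)$ samples. More generally, error $O(\kappa\eps)$ costs $O(m^{3/2}/(\kappa^2\eta))$ samples for $1\le\kappa\le m^{1/4}$.

We prove that this tradeoff is optimal up to constant factors among black-box reductions, for essentially the whole range of $\eps$. Assuming that learning parity with noise is hard, we also give a concept class for which \emph{every} polynomial-time PQ learner needs $\Omega(m^{3/2}/\eta)$ samples. Thus no efficient version of the equivalence preserves sample complexity.
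\end{abstract}

\section{Introduction}

In domain adaptation, a learner sees labeled examples from a training distribution $P$ and unlabeled examples from a test distribution $Q$, and it is evaluated on $Q$. If nothing relates $P$ to $Q$, the learner must be allowed to withhold predictions. Two models formalize this. In \emph{PQ learning}, due to Goldwasser et al.~\cite{GKKM20}, the learner abstains on individual points. It must rarely err under $Q$ and rarely abstain under $P$. In \emph{testable learning with distribution shift} (TDS learning), due to Klivans et al.~\cite{KSV24}, the learner makes a single decision. It may reject the whole test set, but it must not do so when $Q=P$.

A PQ learner easily gives a TDS learner. The main theorem of \cite{KPSV26} is a converse: a distribution-free TDS learner with error $\eps$ and $m$ samples yields a PQ learner with error and rejection rate $O(\eps)$ that uses $\poly(m,1/\eps)$ samples. The polynomial is not optimized there. A direct count of the draws in that algorithm gives $\widetilde O(m^{12})$ for constant $\eps$.

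If running time is ignored, there is almost no overhead. A TDS learner with $m$ samples forces the VC dimension to be $O(m)$, so $\widetilde O(m)$ samples suffice for PQ learning with constant error and rejection rate \cite{GKKM20}. It is natural to ask whether an efficient reduction can match this, and if not, what the right overhead is.

\subsection{Our Main Result}

We show that the right exponent is $3/2$. Given a TDS learner with error $\eps$ and $m\ge1/\eps$ samples, and any $\kappa\in[1,m^{1/4}]$, our reduction achieves error $O(\kappa\eps)$, rejection rate $\eta$ and failure probability $\delta$ from
\[
O\!\left(\frac1\eta\Big(\frac{m^{3/2}}{\kappa^2}+m\log\frac2\delta\Big)\right)
\]
samples (Theorem~\ref{thm:main}). The setting $\kappa=1$, $\eta=\eps$ gives the guarantee of \cite{KPSV26} with $O(m^{3/2}/\eps)$ samples for constant $\delta$. The number of \emph{test} samples depends only polylogarithmically on $1/\eta$. The hypothesis and the selector are deterministic, whereas those of \cite{KPSV26} are randomized. The bound $O(m^{3/2}/\eta)$ extends to the agnostic setting (Appendix~\ref{app:agnostic}).

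\subsection{Matching Lower Bounds}

Every black-box reduction with error $O(\kappa\eps)$ needs $\Omega(m^{3/2}/(\kappa^2\eta))$ training samples, even with unlimited test samples and superpolynomially many oracle calls (Theorem~\ref{thm:bb}). This is unconditional, and it holds for all $\eps$ between $(\log m)^3/m$ and a constant multiple of $1/\kappa$.

Access to the code of the TDS learner, or to the concept class, does not help. We give an explicit class with a polynomial-time TDS learner that uses $O(d)$ samples for every fixed $\eps$. Under the learning parity with noise (LPN) assumption, every polynomial-time PQ learner for this class needs $\Omega(d^{3/2}/\eta)$ training samples and $\Omega(d^{3/2})$ test samples (Theorem~\ref{thm:lpn}).

\subsection{Technical Overview}

\paragraph{Reducing PQ Learning to TDS Learning.}
A hybrid argument spends $m$ samples to obtain a distinguisher of advantage $1/m$, and boosting repeats this many times. We avoid weak distinguishers and proceed in three steps.

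First, we turn the TDS learner into a \emph{certifier} for a fixed hypothesis $h$. It accepts a list of $n$ points drawn from $P$, and it rejects \emph{every} list on which $h$ has large error. Running the learner on two empirical distributions gives the second property but not the first: for $n\ll m^2$, repeated points reveal that the two empirical distributions differ. We therefore add about $m$ heavy \emph{decoys} to both distributions. The number of repetitions among the decoys fluctuates by about $\sqrt m$. This hides the $m^2/n$ revealing repetitions once $n\gg m^{3/2}$.

Second, we build a list one entry at a time, without letting the certifier's conditional acceptance probability decrease. Each step defines a threshold rule that says which test points may be appended. The final list is accepted, so it contains few errors, and hence the rules admit few errors under $Q$. Estimating the conditional probabilities from fresh data would be too expensive. We reuse one training sample of size $O(n)$, and show that most rules still accept a constant fraction of $P$.

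Third, we repeat on the rejected mass $O(\log(1/\eta))$ times. The error of each stage is charged to the test mass that it accepts, so the errors do not accumulate.

\paragraph{Lower Bounds.}
With $m$ samples one can test whether two distributions on about $m^{3/2}$ points are equal. To decide \emph{which} of these points belong to the training distribution, one must see most of them. The work is to build a TDS learner that is correct on all inputs and still reveals nothing useful about the unseen points. We do this once with an oracle and once with a random linear code.

\subsection{Related Work}

\paragraph{PQ and TDS Learning.}
The closest work is \cite{KPSV26}, which combines a hybrid argument with boosting by branching programs. Earlier, Kalai and Kanade \cite{KK21} proved that PQ learning is equivalent to reliable learning. For structured training distributions, efficient PQ learners appear in \cite{GSSV24,CGK26}. Stavropoulos \cite{Sta26} characterizes the sample complexity of a distribution-specific agnostic TDS model through identity testing against bounded distinguishers \cite{BDF26}. We know of no earlier work that determines the overhead of an efficient reduction between the two models.

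\paragraph{Distribution Testing.}
Hiding collisions behind heavy elements is the idea of the $\Omega(N^{2/3})$ lower bound for closeness testing \cite{BFRSW13,Val11,CDVV14}. We use it inside an algorithm, and prove the version that we need.

\paragraph{Learning via Refutation and Random Playouts.}
Reductions from learning to distinguishing were given in \cite{Vad17,KL18}. Steering a conditional expectation that is estimated by random continuations is a known technique in online learning \cite{RSS12} and in tampering attacks \cite{MM19}. Our analysis of sample reuse follows the pattern of compression bounds \cite{LW86}. Cryptographic separations between efficient and information-theoretic sample complexity go back to \cite{DGR99}.

\section{Preliminaries}

\paragraph{Notation.}
Concepts map a domain $\X$ to $\{0,1\}$. The target is $f\in\calC$, and $e_h=\one\{h\ne f\}$ is the error indicator of $h$. For a measure $\mu$ we write $\mu(g)=\int g\,d\mu$. A list $U$ is identified with the uniform distribution on its positions, so $U(e_h)$ is the error of $h$ on $U$. The letter $C$ denotes a sufficiently large absolute constant.

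\subsection{TDS and PQ Learning}

\begin{definition}[TDS Learning \cite{KSV24}]
An \emph{$(\eps,m)$-TDS learner} for $\calC$ receives $m$ samples from $P$ labeled by $f$, and $m$ unlabeled samples from $Q$. It either rejects, or accepts and returns a function $h:\X\to\{0,1\}$. For all $P$, $Q$ and $f\in\calC$, with probability at least $0.99$:
\begin{enumerate}[label=(\alph*),nosep]
\item (\emph{soundness}) if it accepts, then $Q(e_h)\le\eps$;
\item (\emph{completeness}) if $P=Q$, then it accepts.
\end{enumerate}
\end{definition}

We assume $m\ge1/\eps$, which can be arranged by ignoring samples. The running time of a learner also bounds the time needed to evaluate its output.

\begin{definition}[PQ Learning \cite{GKKM20}]
A \emph{PQ learner} for $\calC$ with error $\eps$, rejection rate $\eta$ and failure probability $\delta$ receives samples of the same two kinds. It returns a hypothesis $h$ and a selector $g$, both mapping $\X$ to $\{0,1\}$. For all $P$, $Q$ and $f\in\calC$, with probability at least $1-\delta$, we have $Q(ge_h)\le\eps$ and $P(1-g)\le\eta$.
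\end{definition}

\section{A Sample-Optimal Reduction from PQ Learning to TDS Learning}

Fix an $(\eps,m)$-TDS learner $\A$, a number $\kappa\in[1,m^{1/4}]$ and $\delta\in(0,1)$. Set
\begin{equation}\label{eq:params}
M=1000m,\qquad n=n(\delta)=\Big\lceil C\Big(\frac{m^{3/2}}{\kappa^2}+m\log\frac2\delta\Big)\Big\rceil,\qquad \gamma=\frac{M}{\kappa n}\le1 .
\end{equation}

\subsection{Getting a Certifier}

\begin{algo}[\textsc{Certify}]\label{alg:cert}
The input is a hypothesis $h$, a labeled list $D$ of decoys with $M/2\le|D|\le2M$, a labeled list $S$ of length $n$, and an unlabeled list $U$ of length $n$.
\begin{enumerate}[nosep]
\item Form a training stream and a test stream. Each position of $D$ contributes $\Poi(1)$ copies to each stream. Each position of $S$ contributes $\Poi(\gamma)$ copies to the training stream, and each position of $U$ contributes $\Poi(\gamma)$ copies to the test stream. All counts are independent. Shuffle both streams, and reject if either has length less than $2m$.
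\item Run $\A$ on the first $m$ entries of each stream. Reject if it rejects. Otherwise let $h'$ be its output.
\item Accept if and only if $h$ and $h'$ disagree on at most $1000\eps m$ of the next $m$ test entries.
\end{enumerate}
\end{algo}

Write $F(U)$ for the acceptance probability, with $h,D,S$ understood. Let $\mathcal K$ be the distribution $\Poi(M)$ conditioned on $[M/2,2M]$.

\begin{lemma}\label{lem:cert}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For all $h$, all $D,S$ labeled by $f$, and all $U$, if $U(e_h)>7000\kappa\eps$ then $F(U)\le0.02$.
\item Let $L$ be a list labeled by $f$, with $|L|\ge2M+2n$ and $L(e_h)\le8\eps$. Draw $|D|\sim\mathcal K$, and fill $D,S,U$ from distinct uniformly random positions of $L$. Then $\E F(U)\ge0.95$.
\end{enumerate}
\end{lemma}

To prove (b), we compare two experiments. Both have $\Poi(M)$ decoys and $2n$ \emph{light} items. Every item receives a pair of independent Poisson counts, and the decoys have rates $(1,1)$. In the \emph{real} experiment, $n$ light items have rates $(\gamma,0)$ and the other $n$ have rates $(0,\gamma)$. In the \emph{ideal} experiment, all light items have rates $(\gamma/2,\gamma/2)$. The \emph{profile} records, for each $(i,j)\neq(0,0)$, the number of items with counts $(i,j)$.

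\begin{lemma}\label{lem:mask}
The profiles in the two experiments have total variation distance $O(n\gamma^2/\sqrt M)$.
\end{lemma}

\begin{proof}
Write the profile as $\Pi+\Lambda$, where $\Pi$ counts decoys and $\Lambda$ counts light items. By Poisson splitting, the entries $\Pi_{ij}$ are independent Poisson variables with means $\mu_{ij}=Me^{-2}/(i!\,j!)$. They are independent of $\Lambda$.

Let $\Lambda^*$ be the profile obtained by treating every copy of a light item as a separate item. That is, $\Lambda^*_{10}=\sum i\Lambda_{ij}$ and $\Lambda^*_{01}=\sum j\Lambda_{ij}$, and all other entries vanish. In both experiments these two entries are independent $\Poi(n\gamma)$ variables. So $\Pi+\Lambda^*$ has the same law in both, and it suffices to compare it with $\Pi+\Lambda$ in each.

Condition on $\Lambda$ and apply Fact~\ref{fact:shift} to each coordinate. The distance is at most
\[
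\sum_{i+j\ge2}\Lambda_{ij}\big(\mu_{ij}^{-1/2}+(i+j)\mu_{10}^{-1/2}\big).
\]
In both experiments $\E\Lambda_{ij}\le2n\gamma^{i+j}/(i!\,j!)$. Since $\gamma\le1$, the expectation of the sum is at most
\[
\frac{2e\,n\gamma^2}{\sqrt M}\sum_{i,j\ge0}\frac{\sqrt{i!\,j!}+i+j}{i!\,j!}=O\Big(\frac{n\gamma^2}{\sqrt M}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
(a) Given their lengths, the streams are independent i.i.d.\ samples from two distributions $P'$ and $Q'$. The first is a mixture of $D$ and $S$, and the second is a mixture of $D$ and $U$. The weight of $U$ in $Q'$ is $\gamma n/(|D|+\gamma n)\ge1/(3\kappa)$, so $Q'(e_h)>2333\eps$. With probability at least $0.99$, either $\A$ rejects or $Q'(e_{h'})\le\eps$. In the latter case $Q'(h\ne h')\ge2000\eps$. Step 3 then accepts with probability at most $e^{-250\eps m}\le0.01$, by a Chernoff bound.

(b) First suppose that the streams are generated with the ideal rates. Given $D,S,U$ and the lengths, both streams are then i.i.d.\ from one distribution $P^\circ$. Each position used is uniform in $L$, so $\E P^\circ(e_h)=L(e_h)\le8\eps$. The stream lengths are Poisson with mean at least $500m$, so Step 1 rejects with probability at most $0.001$. With probability at least $0.99$, $\A$ accepts and $P^\circ(e_{h'})\le\eps$. The expected number of disagreements in Step 3, counted only on this event, is at most $9\eps m$. By Markov's inequality, the total rejection probability is at most $0.001+0.01+0.009=0.02$.

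Now compare the real and ideal streams. In both cases they are obtained from the profile by the same procedure: assign distinct uniformly random positions of $L$ to the items with nonzero counts, and shuffle. We have $n\gamma^2/\sqrt M=M^{3/2}/(\kappa^2n)$, so the bound in Lemma~\ref{lem:mask} is at most $0.01$ for large $C$. Replacing $\Poi(M)$ by $\mathcal K$ changes each experiment by at most $4/M\le0.004$, by Chebyshev's inequality. Hence $\E F(U)\ge0.98-0.01-0.008\ge0.95$.
\end{proof}

\subsection{Getting a Weak Selector}

A weak selector accepts a constant fraction of $P$, and its error is small relative to the test mass that it accepts. We allow the test distribution to be a measure $\nu$ of total mass at most $1$. A draw from $\nu$ returns a symbol $\bot$ with the remaining probability, and all selectors vanish on $\bot$.

\begin{lemma}\label{lem:weak}
Let $b\ge1$ be an integer. Algorithm~\ref{alg:weak} uses $O(n\log2b)$ labeled samples from $P$, $O(nb)$ draws from $\nu$, and $\poly(n,b)$ calls to $\A$. It outputs a hypothesis $h$ and a function $g:\X\to[0,1]$ such that, with probability at least $1-\delta$,
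\[
P(g)\ge2^{-10}\qquad\text{and}\qquad\nu(ge_h)\le O(\kappa\eps)\cdot\big(\nu(g)+1/b\big).
\]
\end{lemma}

Let $k$ be the least positive multiple of $4$ with $2^{k/4}\ge4(k+b)$, so that $k=O(\log2b)$. Put $s=10^4(k+b)n^2$, $R=\lceil\log_2(10/\delta)\rceil$ and $\delta'=\delta/(10R)$. By \eqref{eq:params}, we have $\ln(1/\delta')\le\eps n$ and $2^{-n}\le\delta'$.

\begin{algo}[\textsc{WeakSelector}]\label{alg:weak}\leavevmode
\begin{enumerate}[itemsep=2pt]
\item Run $\A$ on $O(\log(2/\delta))$ fresh samples, with $P$ as both distributions. Let $h$ be the output with the least error on $O(\log(2/\delta)/\eps)$ further labeled examples. (Take $h=0$ if there is no output.)
\item Draw a fresh labeled list $L$ of length $2M+(k+1)n$ from $P$. Draw \emph{batches} $Y_1,\dots,Y_n$, each consisting of $b$ draws from $\nu$.
\item Perform $R$ \emph{runs} on these data, with independent internal randomness. In a run, draw $|D|\sim\mathcal K$. From distinct uniformly random positions of $L$, fill $D$, $S$, and \emph{pools} $Z_1,\dots,Z_n$ of size $k$. Then, for $t=1,\dots,n$:
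\begin{enumerate}[itemsep=1pt]
\item Define $\phi_t(x)=\E\,F(w_1,\dots,w_{t-1},x,z_{t+1},\dots,z_n)$, where the $z_j$ are independent and uniform in $Z_j$. Draw and store $s$ independent \emph{seeds}. A seed consists of a position in each later pool and the randomness of \textsc{Certify}. Let $\hat\phi_t(x)$ be the fraction of seeds on which the corresponding execution accepts. This is a deterministic function of $x$.
\item Let $\theta_t$ be the $(k/2)$-th largest value of $\hat\phi_t$ on $Z_t$. Define $g_t=\one\{\hat\phi_t\ge\theta_t\}$.
\item Toss a fair coin. If it shows heads and $g_t$ accepts some point of $Y_t$, let $w_t$ be the first such point. Otherwise let $w_t$ be a maximizer of $\hat\phi_t$ on $Z_t$.
\end{enumerate}
Estimate $F(w)$, for $w=(w_1,\dots,w_n)$, to within $0.1$ with failure probability $\delta'$.
\item Keep the run with the largest estimate. Let $\hat a_t$ be $1/b$ plus the mean of $g_t$ on $Cb\log(n/\delta)$ fresh draws from $\nu$, using the same draws for all $t$. Let $a$ be a median of $\hat a_1,\dots,\hat a_n$. Output $h$ and
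\[
g=\frac1n\sum_{t=1}^n\omega_tg_t,\qquad\text{where }\omega_t=\min\{1,a/\hat a_t\}.
\]
\end{enumerate}
\end{algo}

We prove three claims about a single run. The first says that the list $w$ is likely to be certified.

\begin{claim}\label{cl:accept}
Fix $h$, $L$ and the batches, with $L(e_h)\le8\eps$. Then $F(w)\ge0.6$ with probability at least $1/2$.
\end{claim}

\begin{proof}
Let $\Phi_0=\E F(z_1,\dots,z_n)$, with the expectation over $z_j\in Z_j$, and let $\Phi_t=\phi_t(w_t)$. Then $\Phi_{t-1}=Z_t(\phi_t)$ and $\Phi_n=F(w)$. By Lemma~\ref{lem:cert}(b), $\E\Phi_0\ge0.95$.

Half of the positions of $Z_t$ have value at most $\theta_t$. Therefore
\[
\E_{\text{coin}}\,\hat\phi_t(w_t)\ \ge\ \tfrac12\theta_t+\tfrac12\max_{Z_t}\hat\phi_t\ \ge\ Z_t(\hat\phi_t).
\]
Let $\xi_t$ be the maximum of $|\hat\phi_t-\phi_t|$ over the points of $Z_t$ and $Y_t$. The seeds of step $t$ are fresh, so $\E\xi_t^2\le(k+b)/(4s)$ and $\E\xi_t\le1/(200n)$. It follows that $\E\Phi_t\ge\E\Phi_{t-1}-2\E\xi_t\ge\E\Phi_{t-1}-0.01/n$. Thus $\E F(w)\ge0.94$, and we apply Markov's inequality to $1-F(w)$.
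\end{proof}

The second claim transfers the error from $w$ to $\nu$. Put $a_t=\nu(g_t)+1/b$.

\begin{claim}\label{cl:error}
With probability at least $1-\delta'$, we have $\ \frac1n\sum_t\nu(g_te_h)/a_t\le4\,w(e_h)+4\eps$.
\end{claim}

\begin{proof}
Let $I_t$ indicate that $w_t$ is taken from $Y_t$ and that $h$ errs on it. The function $g_t$ does not depend on the batches or coins of steps $t,\dots,n$. Given everything except these, $I_t$ has mean
\[
\pi_t=\frac12\,\nu(g_te_h)\sum_{i=0}^{b-1}(1-\nu(g_t))^i\ \ge\ \frac{\nu(g_te_h)}{2a_t}.
\]
The inequality follows from $(1-u)^b\le1/(1+bu)$. The conditional mean of $e^{-I_t}$ is at most $1-\pi_t/2$, so $\E\exp\big(\sum_t(\pi_t/2-I_t)\big)\le1$. By Markov's inequality, with probability at least $1-\delta'$,
\[
\sum_t\pi_t/2\le\sum_tI_t+\ln(1/\delta')\le n\,w(e_h)+\eps n.\qedhere
\]
\end{proof}

By construction, $g_t$ accepts half of its pool. This does not immediately say anything about $P$, because $w_1,\dots,w_{t-1}$ were chosen using $Z_t$. The third claim handles this dependence.

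\begin{claim}\label{cl:cover}
With probability at least $1-2^{-n}$, fewer than $n/4$ indices $t$ have $P(g_t)<2^{-8}$.
\end{claim}

\begin{proof}
Condition on $h$, $D$, $S$, the batches, the positions of the pools in $L$, and all seeds and coins. The points in the pools are still i.i.d.\ from $P$.

A \emph{pattern} $\iota$ selects, for each $t$, one position of $Z_t$ or one position of $Y_t$ that does not hold $\bot$. There are at most $(k+b)^n$ patterns. Fix one. Let $w^\iota$ be the list that it selects, and define $\hat\phi^\iota_t$ as in Step 3(a) with $w^\iota$ in place of $w$. This function depends only on $w^\iota$ and $Z_{t+1},\dots,Z_n$.

Condition also on $w^\iota$, and reveal the unselected points of the pools in the \emph{reverse} order $Z_n,\dots,Z_1$. When we reach $Z_t$, the function $\hat\phi_t^\iota$ is already determined. Call an unselected point $z$ of $Z_t$ \emph{extreme} if
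\[
\Pr_{x\sim P}\big[\hat\phi^\iota_t(x)\ge\hat\phi^\iota_t(z)\big]<2^{-8}.
\]
The unselected points are extreme independently, each with conditional probability at most $2^{-8}$. Call $t$ \emph{bad} if $Z_t$ has at least $k/4$ extreme points. Given the later pools, this has probability at most $2^k(2^{-8})^{k/4}=2^{-k}$. So the probability that some pattern has at least $n/4$ bad indices is at most
\[
(k+b)^n\cdot2^n\cdot2^{-kn/4}\le2^{-n}.
\]
Finally, consider the pattern that the run actually follows. If $P(g_t)<2^{-8}$, then every unselected point of $Z_t$ accepted by $g_t$ is extreme. There are at least $k/2-1\ge k/4$ such points, so $t$ is bad.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
The resource bounds follow from the description and from $m\ge1/\eps$. By Chernoff bounds, with probability at least $1-\delta/5$ we have $P(e_h)\le4\eps$ and $L(e_h)\le8\eps$. Given $h$, $L$ and the batches, the runs are independent. By Claim~\ref{cl:accept}, some run then has $F(w)\ge0.6$, except with probability $2^{-R}\le\delta/10$.

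Each run, viewed on its own, uses i.i.d.\ data. So, except with probability $3R\delta'=3\delta/10$, every run has an accurate estimate and satisfies Claims~\ref{cl:error} and~\ref{cl:cover}. Except with probability $\delta/10$, we also have $a_t/2\le\hat a_t\le2a_t$ for all $t$ in Step 4. Assume all of these events.

The run that we keep has $F(w)\ge0.4$, so $w(e_h)\le7000\kappa\eps$ by Lemma~\ref{lem:cert}(a). Since $\omega_t\le2a/a_t$, Claim~\ref{cl:error} gives $\nu(ge_h)\le O(\kappa\eps)\cdot a$. At least $n/2$ indices have $\hat a_t\ge a$, and each of them has $\omega_ta_t\ge a/2$. Hence
\[
\nu(g)+\frac1b\ \ge\ \frac1n\sum_t\omega_ta_t\ \ge\ \frac a4,
\]
which proves the error bound. Also, at least $n/2$ indices have $\omega_t=1$. By Claim~\ref{cl:cover}, at least $n/4$ of them have $P(g_t)\ge2^{-8}$. Thus $P(g)\ge2^{-10}$.
\end{proof}

\subsection{Boosting the Weak Selector to Obtain a PQ Learner}

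\begin{theorem}[Sample-optimal PQ learning via TDS learning]\label{thm:main}
Let $\A$ be an $(\eps,m)$-TDS learner for $\calC$ with running time $T_\A$. Let $\eta,\delta\in(0,1)$ and $1\le\kappa\le m^{1/4}$, and put
\[
n_0=m^{3/2}/\kappa^2+m\log(2/\delta).
\]
Then Algorithm~\ref{alg:boost} is a PQ learner for $\calC$ with error $O(\kappa\eps)$, rejection rate $\eta$ and failure probability $\delta$. It uses $O(n_0/\eta)$ training samples and $O(n_0\log^3(2/\eta))$ test samples, and it runs in time $T_\A\cdot\poly(m,1/\eta,\log(2/\delta))$. Its outputs are deterministic functions that can be evaluated within the same time.
\end{theorem}

\begin{remark}
The proof invokes the guarantee of $\A$ only for training distributions that are reweightings of $P$ or are supported on training examples. So, like the theorem of \cite{KPSV26}, it applies to TDS learners that work only under a condition on the support, such as a margin.
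\end{remark}

\begin{algo}[\textsc{Boost}]\label{alg:boost}
Let $\rho=1-2^{-10}$, let $J$ be the least integer with $\rho^J\le\eta/2$, and set $r_0\equiv1$. For $j=1,\dots,J$:
\begin{enumerate}[nosep]
\item Put $i=J-j+1$, $b_j=\min\{J,i^2\}$ and $\delta_j=\delta/(4i^2)$. Let $N_j$ be the number of training samples that Algorithm~\ref{alg:weak} uses with parameters $(b_j,\delta_j)$.
\item Draw $\lceil2N_j\rho^{-j}\rceil$ fresh training examples, and keep each example $x$ with probability $r_{j-1}(x)$.
\item If fewer than $N_j$ are kept, skip the stage by setting $g^{(j)}=h^{(j)}=0$. Otherwise run Algorithm~\ref{alg:weak} on $N_j$ kept examples and the measure $\nu=r_{j-1}Q$, and call its output $(h^{(j)},g^{(j)})$. (To draw from $\nu$, draw $x\sim Q$ and replace it by $\bot$ with probability $1-r_{j-1}(x)$.)
\item Set $v_j=r_{j-1}g^{(j)}$ and $r_j=r_{j-1}-v_j$.
\end{enumerate}
Output the selector $g=\one\{r_J\le1/2\}$, and let $h(x)$ be the majority of the $h^{(j)}(x)$ with weights $v_j(x)$.
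\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The examples kept in stage $j$ are i.i.d.\ from $r_{j-1}P/P(r_{j-1})$. If $P(r_{j-1})>\rho^j$, the stage is skipped with probability at most $e^{-N_j/4}\le\delta_j$. Since $\sum_j2\delta_j\le\delta$, we may assume that no such stage is skipped and that Lemma~\ref{lem:weak} holds in every executed stage.

\emph{Rejection rate.} We show by induction that $P(r_j)\le\rho^j$. This is clear if $P(r_{j-1})\le\rho^j$. Otherwise the stage is executed, and $P(r_j)\le\rho P(r_{j-1})\le\rho^j$. Therefore $P(1-g)\le2P(r_J)\le\eta$.

\emph{Error.} We have $\sum_jv_j=1-r_J\le1$ and $\sum_j1/b_j\le3$. By Lemma~\ref{lem:weak},
\[
\sum_jQ(v_je_{h^{(j)}})\le O(\kappa\eps)\sum_j\big(Q(v_j)+1/b_j\big)=O(\kappa\eps).
\]
If $g(x)=1$ and $h(x)\ne f(x)$, then the weights at $x$ sum to at least $1/2$, and at least half of that weight is on wrong hypotheses. So $ge_h\le4\sum_jv_je_{h^{(j)}}$ pointwise, and $Q(ge_h)=O(\kappa\eps)$.

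\emph{Resources.} We have $n(\delta_j)=O(n_0\log2i)$ and $N_j=O(n_0\log^22i)$. The number of training samples is therefore
\[
O(n_0)\,\rho^{-J}\sum_{i\ge1}\rho^{i-1}\log^2(2i)=O(n_0/\eta).
\]
The number of test samples is $\sum_jO(n(\delta_j)b_j)=O(n_0J^2\log2J)$, and $J=O(\log(2/\eta))$. Each $g^{(j)}$ is evaluated by polynomially many calls to $\A$ on stored data and seeds, without reference to other stages. This gives the time bounds.
\end{proof}

\section{Lower Bounds}

Both lower bounds use the following tester. Its confidence is obtained by a constant number of repetitions.

\begin{theorem}[\cite{CDVV14}]\label{thm:close}
Given $O(\max\{N^{2/3}\alpha^{-4/3},N^{1/2}\alpha^{-2}\})$ samples from each of two distributions on a domain of size $N$, a polynomial-time algorithm distinguishes the case where they are equal from the case where their total variation distance is at least $\alpha$. It errs with probability at most $0.001$.
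\end{theorem}

They also share a hard instance. Given points $u_1,\dots,u_N,v_1,\dots,v_N,*$ and $\eta\le1/100$, let
\begin{equation}\label{eq:hard}
P=(1-100\eta)\,\Unif\{*\}+100\eta\,\Unif\{v_1,\dots,v_N\},\qquad Q=\Unif\{u_1,\dots,u_N,v_1,\dots,v_N\}.
\end{equation}
A selector with rejection rate $\eta$ rejects at most $N/100$ of the $v_i$. On the other hand, a training sample of size at most $N/(10^4\eta)$ contains at most $N/100$ of them in expectation.

Finally, suppose that $\calC$ contains both $0$ and $f$, and that $f$ vanishes on the support of the training distribution. Then the learner's input is the same for both targets. If it has error $\eps'$, rejection rate $\eta$ and failure probability $0.01$, then with probability at least $0.98$,
\begin{equation}\label{eq:two}
P(1-g)\le\eta\qquad\text{and}\qquad Q(gf)\le2\eps'.
\end{equation}

\subsection{Black-Box Reductions}

A \emph{black-box reduction} knows the domain and the parameters, but it accesses the class only through an oracle for a TDS learner. It may call the oracle on arbitrary samples and coins, and it receives the decision and the whole truth table of the hypothesis. It must be a PQ learner for every class and every valid oracle. It \emph{makes $q$ calls} if training, and each evaluation of its outputs, uses at most $q$ calls. Its computation is otherwise unrestricted.

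\begin{theorem}\label{thm:bb}
For every $C_0\ge1$ there is $c>0$ such that the following holds for all large $m$. Let $1\le\kappa\le m^{1/4}$, $\eta\le1/100$ and $(\log m)^3/m\le\eps\le1/(80C_0\kappa)$. Consider a black-box reduction that turns $(\eps,2m)$-TDS learners into PQ learners with error $C_0\kappa\eps$, rejection rate $\eta$ and failure probability $0.01$. If it makes at most $\exp(c\eps m/\log m)$ calls, then it uses at least $c\,m^{3/2}/(\kappa^2\eta)$ training samples, however many test samples it uses.
\end{theorem}

Set
\[
\beta=20C_0\kappa\eps\le\tfrac14,\qquad\alpha=\frac{\eps}{32\beta}=\frac1{640C_0\kappa},\qquad\ell=\lceil\log_2(1000m)\rceil,\qquad\Delta=\frac{\eps m}{256\ell}.
\]
Let $N=\lfloor c_1m^{3/2}/\kappa^2\rfloor$ and $\X=([N]\times\{0,1\})\cup\{*\}$. Since $\kappa\le m^{1/4}$, we can choose $c_1=c_1(C_0)>0$ so that $m$ samples suffice in Theorem~\ref{thm:close} for distance $\alpha$ on $\X$.

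Choose $\sigma\in\{0,1\}^N$ uniformly. Let $u_i=(i,\sigma_i)$, $v_i=(i,1-\sigma_i)$ and $H=\{u_1,\dots,u_N\}$. Form $B\subseteq H$ by including each point independently with probability $\beta$. The class is $\calC=\{0,\one_B\}$.

For $\psi:\X\to[0,1]$ and $V\subseteq\X$, write $\psi(V)=\sum_{x\in V}\psi(x)$. Call $\psi$ \emph{balanced} if
\[
\tfrac\beta2\,\psi(H)-\Delta\ \le\ \psi(B)\ \le\ 2\beta\,\psi(H)+\Delta .
\]
For fixed $\psi$ and $H$, this fails with probability at most $2e^{-\Delta}$ over $B$, by Fact~\ref{fact:chernoff}.

\paragraph{The Oracle.}
Split both input samples into halves of size $m$. Let $T_y$ be the set of points with label $y$ in the first training half, and let $T=T_0\cup T_1$. For $x\notin T$, let $\omega(x)$ be the multiplicity of $x$ in the first test half. For $x\in T$, let $\omega(x)=0$. Define two algorithms.
\begin{itemize}
\item The \emph{public} algorithm $\A_0$ does not depend on $\sigma$ or $B$. It rejects if $\max\omega>\ell$, or if the closeness tester with distance $\alpha$ rejects on the second halves. Otherwise it outputs $\one_{T_1}$.
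\item The \emph{informed} algorithm $\A_1$ knows $B$. If $T$ meets $B$, it reads off the target from a label and outputs it. Otherwise it outputs $0$ if at most $\eps m/2$ entries of the first test half lie in $B$, and rejects if more do.
\end{itemize}
The oracle $\A$ follows $\A_0$ if $\one_{T_0}$, $\one_{T_1}$ and $\min\{1,\omega/\ell\}$ are all balanced. Otherwise it follows $\A_1$.

\begin{lemma}\label{lem:oracle}
For large $m$ and for all $\sigma$ and $B$, the oracle $\A$ is an $(\eps,2m)$-TDS learner for $\{0,\one_B\}$.
\end{lemma}

\begin{proof}
Let $P,Q$ be arbitrary. Note that $\eps m\to\infty$ and $\alpha m\ge\eps m/8$.

\emph{Completeness.} Suppose that $P=Q$, and condition on the union of the two first halves. Any $j$ given entries all fall in the test half with probability at most $2^{-j}$. So $\max\omega>\ell$ has probability at most $m2^{-\ell}\le0.001$, and $\A_0$ rejects with probability at most $0.002$. For the same reason, $\A_1$ rejects with probability at most $2^{-\eps m/2}$.

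\emph{Soundness.} The algorithm $\A_1$ can be unsound only if $Q(B)>\eps$, and then only with probability at most $e^{-\eps m/8}$. The algorithm $\A_0$ makes no errors if the target is $0$, and it rejects with probability at least $0.999$ if $\tv(P,Q)\ge\alpha$. So assume that the target is $\one_B$ and that $\tv(P,Q)<\alpha$. The error of $\one_{T_1}$ is then $Q(B\setminus T)$. With probability $1-o(1)$, the following implications all hold:
\begin{enumerate}[label=(\roman*),nosep]
\item if $|T\cap H|<\alpha m/2$, then $P(H\setminus T)\le\alpha$;
\item if $Q(H\setminus T)\le2\alpha$, then $\omega(H)\le4\alpha m$;
\item if $\omega(B)<\eps m/2$, then $Q(B\setminus T)\le\eps$.
\end{enumerate}
Statements (ii) and (iii) are Chernoff bounds conditional on $T$. For (i), as long as the unseen part of $H$ has mass above $\alpha$, each draw finds a new point of $H$ with probability above $\alpha$. So (i) fails with probability at most $\Pr[\mathrm{Bin}(m,\alpha)<\alpha m/2]$.

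Suppose now that $\A$ follows $\A_0$ and accepts. Since $T_1\subseteq B$, balance gives $|T_1|\le2\beta|T_1|+\Delta$, so $|T_1|\le2\Delta$. Since $T_0\cap B=\emptyset$, balance gives $|T_0\cap H|\le2\Delta/\beta$. Thus $|T\cap H|\le4\Delta/\beta<\alpha m/2$. By (i), $Q(H\setminus T)\le2\alpha$, and by (ii), $\omega(H)\le4\alpha m$. Acceptance implies $\omega\le\ell$, so the third balance condition gives
\[
\omega(B)\le8\beta\alpha m+\ell\Delta=\frac{\eps m}4+\frac{\eps m}{256}<\frac{\eps m}2 .
\]
By (iii), the error is at most $\eps$. In every case the total failure probability is at most $0.003+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Suppose that the reduction makes $q$ calls and uses at most $N/(10^4\eta)$ training samples. Run it on the instance \eqref{eq:hard}, with all labels $0$ and with the \emph{public} oracle $\A_0$. Then evaluate its outputs on all of $\X$. This takes $O(Nq)$ calls in total.

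Given $\sigma$, this execution is independent of $B$. So, except with probability $O(Nqe^{-\Delta})$, all calls are balanced and the execution coincides with the one under $\A$. For small $c$ this probability is $o(1)$, because $\Delta=\Omega(\eps m/\log m)=\Omega(\log^2m)$. By Lemma~\ref{lem:oracle} and \eqref{eq:two}, with probability at least $0.98-o(1)$,
\begin{equation}\label{eq:contra}
\sum_ig(v_i)\ge0.99N\qquad\text{and}\qquad\frac1{2N}\sum_{x\in B}g(x)\le\frac\beta{10}.
\end{equation}

Let $I$ be the set of $i$ such that $v_i$ occurs in the training sample. By Markov's inequality, $|I|\le N/10$ with probability at least $0.9$. Neither $Q$ nor $\A_0$ depends on $\sigma$. So, given the execution, the bits $\sigma_i$ with $i\notin I$ are independent and uniform. By Hoeffding's inequality, $\sum_{i\notin I}(g(u_i)-g(v_i))\ge-N/10$ with probability $1-o(1)$. On these events, the first part of \eqref{eq:contra} implies $\sum_ig(u_i)\ge N/2$.

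Finally, $B$ is independent of $g$ given $\sigma$, and $\beta N\to\infty$. So, with probability $1-o(1)$, the bound $\sum_ig(u_i)\ge N/2$ implies $\sum_{x\in B}g(x)\ge\beta N/4$. All of these events hold together with positive probability, which contradicts the second part of \eqref{eq:contra}.
\end{proof}

\subsection{Arbitrary Polynomial-Time Learners}

In this subsection let $N=\lceil d^{3/2}\rceil$ and $\ell=\lceil(\log_2d)^2\rceil$.

\begin{assumption}[Decisional LPN]\label{ass:lpn}
Let $G\in\F_2^{N\times d}$ and $s\in\F_2^d$ be uniform, and let $e\in\F_2^N$ have independent $\mathrm{Bernoulli}(1/\ell)$ entries. Polynomial-size circuits distinguish $(G,Gs+e)$ from a uniform pair with only negligible advantage.
\end{assumption}

This is the usual LPN assumption \cite{BFKL93} at noise rate $1/\log^2d$. Public-key encryption from LPN uses the much smaller rate $d^{-1/2}$ \cite{Ale03}.

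Take the domain $(\F_2^{N\times d}\times[N]\times\F_2^\ell)\cup\{*\}$, and write $G_i$ for the $i$-th row of $G$. The class $\calC_d$ consists of the zero function and, for all $G\in\F_2^{N\times d}$ and $S\in\F_2^{d\times\ell}$, the indicator $f_{G,S}$ of the set $\{(G,i,G_iS):i\in[N]\}$.

\begin{theorem}\label{thm:lpn}
For every $\eps$, the class $\calC_d$ has an $(\eps,O(d/\eps^3))$-TDS learner with running time $\poly(d,1/\eps)$. Under Assumption~\ref{ass:lpn}, consider any $\poly(d)$-time PQ learner for $\calC_d$ with error $0.01$, failure probability $0.01$ and rejection rate $\eta\le0.01$. For all large $d$, it uses more than $d^{3/2}/(10^4\eta)$ training samples and more than $d^{3/2}/100$ test samples.
\end{theorem}

\begin{proof}
\emph{The TDS learner.} Draw $t=O(d/\eps)$ training examples and apply the closure algorithm \cite{HSW92}, as follows. If no example is positive, let $h=0$. Otherwise the positive examples reveal $G$. Let $h(G',i,y)=1$ exactly when $G'=G$ and $(G_i,y)$ lies in the span of the pairs $(G_{i'},y')$ coming from positive examples.

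This span lies in the graph of the linear map $S$, so it has dimension at most $d$, and $h\le f$. Among any $t+1$ examples, at most $d+1$ are misclassified when left out. Thus $\E P(e_h)\le(d+1)/(t+1)$, and $P(e_h)\le\eps/2$ with probability at least $0.999$.

Next, map the domain to $\lceil4000N/\eps\rceil$ buckets by a pairwise independent hash function. Using fresh samples, run the closeness tester with distance $\eps/4$ on the hashed distributions. Accept with $h$ if it accepts. By Theorem~\ref{thm:close}, this takes $O(d/\eps^3)$ samples, and completeness is immediate.

For soundness, the error set $\mathcal E$ of $h$ has at most $N$ points. Let $\mathcal E'$ be the union of the buckets that meet $\mathcal E$. Then $\E P(\mathcal E'\setminus\mathcal E)\le\eps/4000$, so $P(\mathcal E')\le3\eps/4$ with probability at least $0.998$ overall. If in addition $Q(\mathcal E)>\eps$, the hashed distributions are at distance at least $\eps/4$, and the tester rejects with probability at least $0.999$.

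\emph{The lower bounds.} By a hybrid argument over columns, $(G,GS+E)$ is pseudorandom when $S$ is uniform and $E\in\F_2^{N\times\ell}$ has independent $\mathrm{Bernoulli}(1/\ell)$ entries. Given a challenge $(G,W)$, draw a uniform $V\in\F_2^{N\times\ell}$, and set $u_i=(G,i,W_i)$ and $v_i=(G,i,V_i)$. We run the PQ learner on an instance specified below, with all labels $0$, and compute
\[
\Theta=\frac1N\sum_i\big(g(v_i)-g(u_i)\big)\in[-1,1].
\]
We show that a learner with too few samples has $\E\Theta\ge0.1$ if $W=GS+E$, and $\E\Theta\le0.02$ if $W$ is uniform. Outputting $1$ with probability $(1+\Theta)/2$ then contradicts the assumption.

When $W=GS+E$, write $f=f_{G,S}$. Each row of $E$ is zero with probability $(1-1/\ell)^\ell\ge1/4$. So, with probability $1-o(1)$, at least $N/5$ of the $u_i$ are positive for $f$, and no $v_i$ is.

Suppose first that the learner uses at most $N/(10^4\eta)$ training samples. Use the instance \eqref{eq:hard}. If $W=GS+E$, then \eqref{eq:two} shows that, with probability $0.98-o(1)$, the selector accepts at most $0.04N$ positive points $u_i$ and rejects at most $0.01N$ points $v_i$. Then $\Theta\ge0.15$, and so $\E\Theta\ge0.1$. If $W$ is uniform, let $I$ be the set of indices seen in training. For $i\notin I$, exchanging $W_i$ and $V_i$ preserves the joint law of $W$, $V$ and the learner's input. These indices contribute $0$ in expectation, so $\E\Theta\le\E|I|/N\le0.01$.

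Suppose instead that the learner uses at most $N/100$ test samples. Let $P$ be uniform on $\{G\}\times[N]\times\F_2^\ell$, and let $Q=\Unif\{u_1,\dots,u_N\}$. If $W=GS+E$, then $P$ is within distance $2^{-\ell}=d^{-\omega(1)}$ of its restriction to $\{f=0\}$. So \eqref{eq:two} holds up to $o(1)$ terms, and with probability $0.98-o(1)$ the selector rejects at least $0.18N$ of the $u_i$ while $P(1-g)\le0.01+o(1)$. The $v_i$ are independent of $g$ given $G$, so again $\E\Theta\ge0.1$. If $W$ is uniform, the same exchange applies to every index absent from the test sample, and $\E\Theta\le0.01$.
\end{proof}

\section*{Discussion}

In the distribution-free setting, an efficient passage from TDS learning to PQ learning costs $\Theta(m^{3/2}/\eta)$ samples. An efficient black-box reduction with linear overhead in $m$ must, and can, give up a factor of order $m^{1/4}$ in the error.

Some smaller questions remain. Our bounds on the number of test samples alone differ by a factor $\log^3(2/\eta)$. The LPN lower bound is tight only for constant $\eps$; for smaller $\eps$ we prove tightness only among black-box reductions. We have not optimized the constant in the error $O(\eps)$. Our reduction also relies on running the TDS learner on empirical distributions, so it says nothing about learners that work for only one training distribution.

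\begin{thebibliography}{BFRSW13}\small
\bibitem[Ale03]{Ale03} M. Alekhnovich. More on average case vs approximation complexity. FOCS 2003.
\bibitem[BDF26]{BDF26} M. Bun, R. Desai, R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645, 2026.
\bibitem[BFKL93]{BFKL93} A. Blum, M. Furst, M. Kearns, R. Lipton. Cryptographic primitives based on hard learning problems. CRYPTO 1993.
\bibitem[BFRSW13]{BFRSW13} T. Batu, L. Fortnow, R. Rubinfeld, W. Smith, P. White. Testing closeness of discrete distributions. J. ACM, 2013.
\bibitem[CDVV14]{CDVV14} S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014.
\bibitem[CGK+26]{CGK26} G. Chandrasekaran, G. Gkrinias, A. Klivans, K. Stavropoulos, A. Vasilyan. Iterative Chow filtering for learning with distribution shift. arXiv:2605.17251, 2026.
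\bibitem[DGR99]{DGR99} S. Decatur, O. Goldreich, D. Ron. Computational sample complexity. SIAM J. Comput., 1999.
\bibitem[GKKM20]{GKKM20} S. Goldwasser, A. T. Kalai, Y. T. Kalai, O. Montasser. Beyond perturbations: learning guarantees with arbitrary adversarial test examples. NeurIPS 2020.
\bibitem[GSSV24]{GSSV24} S. Goel, A. Shetty, K. Stavropoulos, A. Vasilyan. Tolerant algorithms for learning with arbitrary covariate shift. NeurIPS 2024.
\bibitem[HSW92]{HSW92} D. Helmbold, R. Sloan, M. Warmuth. Learning integer lattices. SIAM J. Comput., 1992.
\bibitem[KK21]{KK21} A. T. Kalai, V. Kanade. Efficient learning with arbitrary covariate shift. ALT 2021.
\bibitem[KL18]{KL18} P. Kothari, R. Livni. Improper learning by refuting. ITCS 2018.
\bibitem[KPSV26]{KPSV26} A. Klivans, S. Patel, K. Stavropoulos, A. Vasilyan. Equivalence of coarse and fine-grained models for learning with distribution shift. arXiv:2605.07005, 2026.
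\bibitem[KSV24]{KSV24} A. Klivans, K. Stavropoulos, A. Vasilyan. Testable learning with distribution shift. COLT 2024.
\bibitem[LW86]{LW86} N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
\bibitem[MM19]{MM19} S. Mahloujifar, M. Mahmoody. Can adversarially robust learning leverage computational hardness? ALT 2019.
\bibitem[RSS12]{RSS12} A. Rakhlin, O. Shamir, K. Sridharan. Relax and randomize: from value to algorithms. NeurIPS 2012.
\bibitem[Sta26]{Sta26} K. Stavropoulos. Multiaccuracy as an error benchmark for learning with distribution shift. arXiv:2611.19701, 2026.
\bibitem[Vad17]{Vad17} S. Vadhan. On learning vs.\ refutation. COLT 2017.
\bibitem[Val11]{Val11} P. Valiant. Testing symmetric properties of distributions. SIAM J. Comput., 2011.
\end{thebibliography}

\appendix
\section{Useful Facts from Probability Theory}

\begin{fact}\label{fact:shift}
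If $X\sim\Poi(\mu)$ and $j$ is an integer, then $\tv(X,X+j)\le|j|/\sqrt\mu$.
\end{fact}
\begin{proof}
Since $\Pr[X=i-1]=\Pr[X=i]\cdot i/\mu$, we have $\tv(X,X+1)=\frac12\E|1-X/\mu|\le1/(2\sqrt\mu)$. Now use the triangle inequality.
\end{proof}

\begin{fact}\label{fact:chernoff}
Let $X$ be a sum of independent $[0,1]$-valued random variables, with $\E X=\mu$. Each of the events $X>2\mu+\Delta$ and $X<\mu/2-\Delta$ has probability at most $e^{-\Delta}$.
\end{fact}
\begin{proof}
By convexity, $\E e^X\le e^{(e-1)\mu}\le e^{2\mu}$ and $\E e^{-X}\le e^{-(1-1/e)\mu}\le e^{-\mu/2}$. Apply Markov's inequality.
\end{proof}

\section{The Agnostic Setting}\label{app:agnostic}

Now let the training and test labels be arbitrary. For $f\in\calC$, let $\lambda_P(f)$ and $\lambda_Q(f)$ be its training and test errors, and let $\lambda=\min_f(\lambda_P(f)+\lambda_Q(f))$. An \emph{agnostic} TDS learner has test error at most $\Gamma\lambda+\eps$ upon acceptance, for a constant $\Gamma\ge1$. It must accept when the two marginals coincide. From such a learner, \cite{KPSV26} obtain PQ error $O(\lambda/\eta+\eps)$ with polynomially many samples. Our sample bound holds here as well.

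\begin{theorem}
An agnostic TDS learner with $m\ge1/\eps$ samples of each kind yields a PQ learner with error $O(\Gamma(\lambda/\eta+\eps))$, rejection rate $\eta$ and failure probability $0.01$. It uses $O(m^{3/2}/\eta)$ samples, has polynomial overhead in time, and does not need to know $\lambda$.
\end{theorem}

\begin{proof}
Fix $f$ attaining $\lambda$, keep the notation $e_h=\one\{h\ne f\}$, and take $\kappa=1$. The TDS learner never sees test labels, so we may imagine that they come from $f$. Thus, on any training distribution $P'$ and test marginal $Q'$, its soundness guarantee implies
\begin{equation}\label{eq:agn}
Q'(e_{h'})\le\Gamma\lambda_{P'}(f)+\eps .
\end{equation}

We first show that Lemma~\ref{lem:weak} holds with $\tau^*=2\Gamma(\lambda_P(f)+\eps)$ in place of $\eps$. Replace $m$ by $m\lceil C\log(2/\delta)\rceil$, letting $\A$ ignore the extra samples. Let $F_\tau$ be the acceptance probability of \textsc{Certify} with threshold $1000\tau m$. Here $\tau$ ranges over $\eps,2\eps,4\eps,\dots$, up to the first value that is at least $1$. Perform the $R$ runs of Algorithm~\ref{alg:weak} for each $\tau$, using the same $R$ choices of $D$, $S$ and pools. Keep a run with estimate at least $1/2$ and with $\tau$ as small as possible.

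By \eqref{eq:agn}, a successful call in Step 1 returns a hypothesis with training error at most $(\Gamma+1)\lambda_P(f)+\eps\le\tau^*$. By Chernoff bounds, the following hold with probability at least $1-\delta/5$. The selected $h$ has training error at most $4\tau^*$, so $P(e_h)\le5\tau^*$ and $L(e_h)\le8\tau^*$. Moreover, $f$ has error at most $2\lambda_P(f)+\eps$ on $L$, and on the lists $D$ and $S$ of every run.

On this event, \eqref{eq:agn} bounds the error of $h'$ by $\tau^*$ in the proof of Lemma~\ref{lem:cert}(a). So $F_\tau(U)>0.02$ implies $U(e_h)\le7000\max\{\tau,\tau^*\}$. In the proof of Lemma~\ref{lem:cert}(b), we have $\E\lambda_{P^\circ}(f)\le2\lambda_P(f)+\eps$, so the expected error of $h'$, counted when $\A$ succeeds, is at most $\tau^*$. Hence $\E F_\tau(U)\ge0.95$ whenever $\tau\ge\tau^*$. The same holds when $\tau\ge1$, since Step 3 then always accepts.

Claims~\ref{cl:accept}--\ref{cl:cover} now apply unchanged. We divide $\delta'$ by the number of values of $\tau$, which is $O(\log2m)$. The bounds $\ln(1/\delta')\le\eps n$ and $2^{-n}\le\delta'$ still hold, because $\eps n\ge C\sqrt m+C\log(2/\delta)$. The run that we keep has $\tau\le2\tau^*$, and so $w(e_h)=O(\tau^*)$. The rest of the proof of Lemma~\ref{lem:weak} is the same.

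Finally, run Algorithm~\ref{alg:boost} with $\delta=0.005$. A stage with $P(r_{j-1})<\rho^j/4$ is skipped, except with probability $\delta_j$, by a Chernoff bound. So in every executed stage, $f$ has training error at most $4\lambda_P(f)\rho^{-J}=O(\lambda/\eta)$. The proof of Theorem~\ref{thm:main} gives rejection rate $\eta$ and $Q(ge_h)=O(\Gamma(\lambda/\eta+\eps))$. Passing from $f$ to the true test labels adds at most $\lambda$. The larger value of $m$ multiplies the cost of stage $j$ by a power of $\log2(J-j+1)$. The geometric sum absorbs this factor for the training samples, and the test samples number $m^{3/2}\,\mathrm{polylog}(2/\eta)$.
\end{proof}

\end{document}
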